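\documentclass{iopconfser}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Global first integrals from the last multiplier, and the superintegrable holomorphic curl forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first integral supplied by the Jacobi last multiplier is in general only local. We give a condition on its periods which is necessary for the existence of any additional global real-meromorphic first integral, and which is sufficient for an analytic one when the level surfaces form a locally trivial family. Neither compactness of these surfaces nor completeness of the flow is assumed. We then classify the superintegrable planar forces \(\ddot z=f(z)\), where \(f\) is any function that is holomorphic apart from isolated singularities. Up to translation, they are the constant forces, the forces \(-\kappa z+g/z^3\) with \(\kappa\) real, and the forces \(a/z\); the last family requires transcendental integrals. Finally, we determine which regularity a third integral can have for polynomial curl forces and for the Landau problem with a hyperbolic mode at any field strength.
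\end{abstract}

\section{Introduction}\label{introsec}
An integrable Hamiltonian system with two degrees of freedom is superintegrable if it has a third independent first integral. The Jacobi last multiplier produces such an integral locally by a quadrature \cite{whittaker,kozlov13}, so the question is whether a global one exists. Ghosh, Sinha and Bagchi \cite{GSB} carried out the quadrature for the harmonic oscillator, a Landau problem in a strong field, the Kepler problem and a linear curl force. They settled the global question for the oscillator and observed that, in general, the resulting integral may be only local. On invariant tori the answer is the classical resonance condition \cite{nekh,fasso} (see also \cite{kozlov07}), and action-angle methods extend to non-compact level sets when the flows are complete \cite{sard}. Nonlinear curl forces lie outside both settings, because their level surfaces can have any genus and the particle can reach infinity in finite time.

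In this paper we obtain a criterion that needs neither assumption (Theorem \ref{thm1}). We use it to find all superintegrable holomorphic forces, with no restriction on the growth of the force or on the degree of the integrals in the momenta (Theorem \ref{thm2}). We start with the periods on which both results rest.

\section{Periods of the last-multiplier integral}\label{sec2}
Let \(X\) be a nowhere-vanishing analytic vector field on a connected real-analytic manifold \(N\) of dimension \(m\), with analytic volume form \(\Omega_V\). Let \(M\) be a nowhere-vanishing analytic last multiplier, so that \(\pounds_X(M\Omega_V)=0\), and let \(I=(I_1,\ldots,I_{m-2})\) be analytic first integrals whose differentials are independent everywhere. For a system with equilibria or critical points of \(I\), one takes for \(N\) a connected open set that avoids them.

The form \(\iota_X(M\Omega_V)\) is closed, and its exterior product with each \(dI_k\) is zero. Hence
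\begin{equation}\label{beta}
\iota_X(M\Omega_V)=dI_1\wedge\cdots\wedge dI_{m-2}\wedge\beta,
\end{equation}
where the restriction of \(\beta\) to each level surface \(I=c\) is uniquely determined, closed and nowhere zero, and \(\beta(X)=0\). Up to sign, \(\Theta=\int\beta\) is the last-multiplier integral used in \cite{GSB}. Straightening \(X\) and integrating \(\beta\), we find around each point a box with analytic coordinates \((t,\theta,c)\) in which
\begin{equation}\label{box}
X=\partial_t,\qquad I=c,\qquad \beta=d\theta\ \text{ along the level surfaces}.
\end{equation}
Two choices of \(\theta\) differ locally by an analytic function of \(c\).

Let \(\Sigma\) be a connected component of the surface \(I=c_0\), and let \(\gamma\) be a loop in \(\Sigma\). Continuation along a finite chain of boxes covering \(\gamma\) turns \(\theta\) into \(\theta+\lambda_\gamma(c)\). We call the analytic germ \(\lambda_\gamma\) at \(c_0\) a \emph{period}. For \(c\) near \(c_0\), the number \(\lambda_\gamma(c)\) is the integral of \(\beta\) over any loop close to \(\gamma\) in the surface \(I=c\). The periods of \(\Sigma\) form an additive group.

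\subsection{Global conserved quantities}
A function is \emph{real-meromorphic} if it is locally a quotient of real-analytic functions. This includes all analytic functions, and all functions rational in the momenta with analytic coefficients. A first integral \(F\) is \emph{additional} if \(dF\wedge dI_1\wedge\cdots\wedge dI_{m-2}\neq0\) on a dense open set. For real-meromorphic \(F\) it is enough that this holds at one point. Consider the following condition.

\begin{enumerate}
\item[(P)] For every component \(\Sigma\) of every level surface \(I=c_0\), either all periods vanish identically, or the periods are the integer multiples of one germ \(\lambda\) with \(\lambda(c_0)\neq0\).
\end{enumerate}

\begin{theorem}\label{thm1}
{\rm (a)} If \(X\) has an additional real-meromorphic first integral on \(N\), then {\rm (P)} holds.

{\rm (b)} If \(I:N\to I(N)\) is a locally trivial fibration and {\rm (P)} holds, then \(X\) has an additional real-analytic first integral on \(N\).
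\end{theorem}

\begin{proof}
(a) Let \(F\) be the integral. Choose a base point of \(\Sigma\), with coordinates \((0,0,c_0)\) in a small box. There \(F=G(\theta,c)\), where \(G=P/Q\) with \(P,Q\) analytic and
\begin{equation}\label{indep}
P_\theta Q-PQ_\theta\not\equiv0.
\end{equation}
Continue \(\theta\) along a path in \(\Sigma\). In the \(j\)th box of the chain we have \(F=G_j(\theta,c)\), with \(G_j\) meromorphic near \(J_j\times\{c_0\}\) for an open interval \(J_j\). Consecutive functions \(G_j\) have the same germ at some point. The intersection of two intervals is connected, so by the identity theorem two such functions that share one germ share their germs along the whole intersection. They therefore glue along the union, which is again an interval.

By induction, all the \(G_j\) are restrictions of the unique continuation of \(G\) along the line \(\mathbb R\times\{c_0\}\). This continuation does not depend on the path. Since \(F\) is single-valued, every loop \(\gamma\) gives
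\begin{equation}\label{periodic}
G(\theta+\lambda_\gamma(c),c)=G(\theta,c)
\end{equation}
as germs at \((0,c_0)\). For a period \(\lambda\not\equiv0\), put
\begin{equation}
R_\lambda(s;\theta,c)=P(\theta+s\lambda(c),c)\,Q(\theta,c)-P(\theta,c)\,Q(\theta+s\lambda(c),c).
\end{equation}
Its derivative at \(s=0\) is \(\lambda(P_\theta Q-PQ_\theta)\). By Eq. (\ref{indep}), \(R_\lambda\) cannot vanish for all small \(s\). We draw three consequences.

\begin{enumerate}
\item \emph{A period with \(\lambda(c_0)=0\) vanishes identically.} Suppose not. Because \(\lambda(c_0)=0\), each Taylor coefficient of \(R_\lambda\) at \((\theta,c)=(0,c_0)\) is a polynomial in \(s\). Eq. (\ref{periodic}), applied to the multiples of the loop, shows that these polynomials vanish at all integers. They then vanish for all \(s\), a contradiction.

\item \emph{Two nonzero periods \(\lambda,\lambda'\) have a constant ratio.} By the previous point, \(\lambda'/\lambda\) is analytic near \(c_0\). If it is not constant, it takes a rational value \(p/q\) at some nearby \(c_1\). Then \(q\lambda'-p\lambda\) is a period at \(c_1\) which vanishes there without vanishing identically. This contradicts the previous point at \(c_1\).

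\item \emph{The group of periods is cyclic.} If it is nonzero, it equals \(\Gamma\lambda\) for a period \(\lambda\not\equiv0\) and a subgroup \(\Gamma\subset\mathbb R\). If \(\Gamma\) is not cyclic, it contains nonzero numbers \(s_j\to0\). For large \(j\), the point \((s_j\lambda(c_0),c_0)\) lies in the original domain of \(P/Q\), so Eq. (\ref{periodic}) gives \(R_\lambda(s_j;\cdot,\cdot)\equiv0\). Analyticity in \(s\) gives \(R_\lambda\equiv0\), again a contradiction.
\end{enumerate}
Together these statements give (P).

(b) The components of the level surfaces form a connected covering space \(B\) of \(I(N)\), and \(N\to B\) is locally trivial with connected fibres. Over a small ball \(U\subset B\), loops can be moved to every fibre, so each period extends analytically to \(U\). By (P) and the identity theorem, these functions form a group \(\mathbb Z\lambda_U\), where \(\lambda_U\) is either identically zero or nowhere zero. Integrating \(\beta\) along the fibres from an analytic section over \(U\) defines an analytic function \(\Theta_U\) modulo \(\lambda_U\).

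On an overlap, \(\lambda_U=\pm\lambda_{U'}\), and \(\Theta_U-\Theta_{U'}\) depends only on the point of \(B\). The \(\Theta_U\) therefore define an analytic submersion \(\pi:N\to\mathcal Y\), constant on trajectories, where \(\mathcal Y\) is an analytic bundle of lines or circles over \(B\). By Grauert's theorem \cite{grauert}, every connected, Hausdorff, second-countable real-analytic manifold embeds analytically in a Euclidean space. Some coordinate \(y\) of such an embedding of \(\mathcal Y\) has nonzero derivative along the fibre at a point of \(\pi(N)\). Then \(y\circ\pi\) is the required integral.
\end{proof}

\subsection{Discussion}
Eq. (\ref{periodic}) shows that every additional real-meromorphic integral is a function of \(I\) and \(\Theta\) that is invariant under the periods. The proof uses no recurrence, so the obstruction is present even if all trajectories escape. Part (b) is a parametric form of the familiar construction of a circle-valued map from a closed form with commensurable periods \cite{tischler}. For semialgebraic \(N\) and \(I\), local triviality holds outside a nowhere dense set of values \cite{hardt}, so (P) is necessary and sufficient over each of the remaining regions.

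For the two-dimensional oscillator the periods are generated by \(2\pi/\omega_1\) and \(2\pi/\omega_2\), and (P) reduces to the condition \(\omega_1/\omega_2\in\mathbb Q\) discussed in \cite{GSB}. For bounded motion in a central potential they are generated by \(2\pi\) and the angle between successive pericentres. Thus (P) requires this angle to be a constant rational multiple of \(2\pi\), as it is in the Kepler problem.

The requirement \(\lambda(c_0)\neq0\) matters even when there is only one loop. Consider a charge in a uniform magnetic field along the \(x_3\)-axis, so that \(m=6\). The four known integrals are the two coordinates of the guiding centre, \(v_1^2+v_2^2\), and \(v_3\). If \(\varphi=\arg(v_1+iv_2)\), then \(\dot\varphi=-\omega_c\), and \(\beta\) is a constant multiple of \(\omega_c\,dx_3+v_3\,d\varphi\). Its period is proportional to \(v_3\). Hence no fifth real-meromorphic integral exists on any neighbourhood of a circular orbit. In particular, no other choice of fifth integral avoids the singularity at \(v_3=0\) of the one given in \cite{MSW}.

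\subsection{Equilibria}
An equilibrium imposes a further condition. The rationality assertion in the next lemma is a case of the resonance bound in \cite{CLZ}; we give a direct proof of the whole statement.

\begin{lemma}\label{equil}
Suppose that near an equilibrium of a four-dimensional analytic system, in holomorphic coordinates on the complexified phase space,
\begin{equation}
X=\mu_1(u_1)S_1+\mu_2(u_2)S_2,\qquad S_j=x_j\partial_{x_j}-y_j\partial_{y_j},\qquad u_j=x_jy_j,
\end{equation}
with \(\mu_j(0)\neq0\). If there are three independent real-meromorphic integrals near the equilibrium, then \(\mu_1\) and \(\mu_2\) are constants with rational ratio.
\end{lemma}

\begin{proof}
An integral annihilated by \(S_1\) is also annihilated by \(S_2\), and at most two such functions are independent. So some integral \(F=P/Q\) has \(S_1F\not\equiv0\). Put \(\nu_j=\mu_j-\mu_j(0)\), and let \(\Phi\) multiply \(x_j\) by \(a_je^{s\nu_j(u_j)}\) and \(y_j\) by the inverse factor.

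Each Taylor coefficient of \((P\circ\Phi)Q-P(Q\circ\Phi)\) at the origin is a polynomial in \(a_1^{\pm1},a_2^{\pm1},s\). It vanishes for \(a_j=e^{t\mu_j(0)}\) and \(s=t\), since \(\Phi\) is then the flow. Distinct functions \(t^ke^{\rho t}\) are linearly independent, so it vanishes for \(a_j=e^{t\mu_j(0)}\) and arbitrary \(s\). If \(\mu_1(0)/\mu_2(0)\notin\mathbb Q\), the same independence makes it vanish for all \(a_1,a_2,s\), which would give \(S_1F=0\). The ratio is therefore rational.

Differentiating separately in \(t\) and \(s\), we find
\begin{equation}
\big(\mu_1(0)S_1+\mu_2(0)S_2\big)F=0,\qquad (\nu_1S_1+\nu_2S_2)F=0.
\end{equation}
Hence \(\mu_1(0)\nu_2(u_2)=\mu_2(0)\nu_1(u_1)\). As \(u_1,u_2\) are independent and \(\nu_j(0)=0\), both sides vanish.
\end{proof}

\section{Holomorphic curl forces}\label{sec3}
Write \(z=x+iy\) and \(w=v_x+iv_y\), and consider a particle of unit mass obeying
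\begin{equation}\label{newton}
\dot z=w,\qquad \dot w=f(z).
\end{equation}
Here \(f\) is holomorphic on \(D=\mathbb C\setminus\mathcal S\), where \(\mathcal S\) is a closed discrete set, possibly infinite, of poles and essential singularities. The curl of the force is \(2\im f'\), and the linear curl force of \cite{GSB,berry15} is \(f=i\mu z\). If \(V'=-f\), the complex energy
\begin{equation}
E=\tfrac12w^2+V(z)
\end{equation}
is conserved, although it is multivalued when \(f\) has residues. Its real part is a Hamiltonian with indefinite kinetic energy, and its imaginary part is a second integral.

Integrable curl forces of this kind were studied by Berry \cite{berry20}, and the model of Felski and Fring \cite{FF} takes this form in their separated variables. Grinevich and Santini \cite{GS} analysed the monomial forces of degree other than \(-1\) as straight-line flows on hyperelliptic curves. The following theorem decides when there is a third integral.

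\begin{theorem}\label{thm2}
Eq. {\rm(\ref{newton})} has three functionally independent real-meromorphic first integrals on \(D\times\mathbb C\) if and only if, after a translation of \(z\), the force is one of
\begin{equation}\label{list}
{\rm(i)}\ \ f=b,\qquad\quad {\rm(ii)}\ \ f=-\kappa z+\frac{g}{z^3},\qquad\quad {\rm(iii)}\ \ f=\frac az,
\end{equation}
with \(\kappa\in\mathbb R\), \(a,b,g\in\mathbb C\) and \(a\neq0\). In every case the three integrals can be chosen real-analytic. They can be chosen rational in cases {\rm(i)} and {\rm(ii)}, but not in case {\rm(iii)}.
\end{theorem}

In particular, no entire force with nonzero curl is superintegrable. Family (ii) is a real form of a known superintegrable system (a case of E1 in \cite{KKPM}), and its potential also appears in the classification of rational isochronous potentials \cite{CV}. The main assertion of the theorem is that the list is complete.

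\subsection{Conserved quantities}
Let \(Y\) be the vector field with \(Yz=iw\) and \(Yw=if\). It annihilates \(E\), so an integral \(J\) with \(YJ\not\equiv0\) is independent of \(\re E\) and \(\im E\).

In case (i) with \(b\neq0\), take \(J=\im(\bar bw)\), for which \(YJ=|b|^2\). In case (ii), which includes \(f=0\), take \(V=\kappa z^2/2+g/(2z^2)\) and put \(A_1=zw\), \(A_2=E-\kappa z^2\). Then \(\dot A_1=2A_2\) and \(\dot A_2=-2\kappa A_1\). Since \(\kappa\) is real,
\begin{equation}
J=\im(\bar A_2A_1)
\end{equation}
is conserved, and \(YJ=2|A_2|^2+2\kappa|A_1|^2\not\equiv0\).

In case (iii), define the entire functions
\begin{equation}
C=z\,e^{-w^2/(2a)},\qquad \tau=\frac Ca\int_0^we^{s^2/(2a)}\,ds.
\end{equation}
Eq. (\ref{newton}) gives \(\dot C=0\) and \(\dot\tau=1\). Also \(YC=0\) and \(Y\im\tau=1\). Thus \(\re C\), \(\im C\) and \(\im\tau\) are independent global analytic integrals. If there were three independent rational integrals, a generic trajectory would lie on an algebraic curve. This is impossible, because \(w\) is not constant and \(z=Ce^{w^2/(2a)}\) along every trajectory.

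\subsection{Constraints on the periods}
From here to the end of Section \ref{sec3}, assume that \(f\not\equiv0\) and that three independent real-meromorphic integrals exist. Let \(\widetilde D\) be the smallest connected covering of \(D\) on which \(V\) is single-valued, and let \(N\) be \(\widetilde D\times\mathbb C\) with the equilibria removed. At least one of the integrals is additional to \(I=(\re E,\im E)\), so Theorem \ref{thm1}(a) applies with \(M=1\).

We have \(dz\wedge dw=(dz/w)\wedge dE\) and \((dz/w)(X)=1\). Eq. (\ref{beta}) then shows that \(\beta\) is a constant multiple of \(\im(dz/w)\). Up to that constant, the periods are the imaginary parts of
\begin{equation}
T=\oint\frac{dz}{w}.
\end{equation}

\begin{lemma}\label{rot}
There is no continuous family of loops in \(N\), each lying in a level surface, for which
\begin{equation}\label{roteq}
T(\chi)=C_0\big(e^{i\rho\chi}+\epsilon(\chi)\big),\qquad |\epsilon(\chi)|<\tfrac12,\qquad 0\le\chi\le2\pi/|\rho|,
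\end{equation}
with \(C_0\in\mathbb C\setminus\{0\}\) and \(\rho\in\mathbb R\setminus\{0\}\).
\end{lemma}

\begin{proof}
The zero set of \(\im T(\chi)\) is closed, and by (P) it is also open. So \(\im T\) vanishes everywhere or nowhere. But Eq. (\ref{roteq}) makes it take both signs.
\end{proof}

In particular, a period cannot behave like \(C_0E^\rho\), with \(C_0\neq0\) and real \(\rho\neq0\), as \(E\to\infty\) uniformly on arbitrarily long intervals of \(\arg E\). We apply this to two kinds of loops.

First, let \(\delta\) be a closed curve in \(\widetilde D\). For \(|E|>\max_\delta|V|\) it lifts to a loop in the level surface, with
\begin{equation}
T=(2E)^{-1/2}\sum_{j\ge0}\binom{2j}{j}(4E)^{-j}\oint_\delta V^j\,dz.
\end{equation}
A first nonzero term would contradict Lemma \ref{rot}. Therefore
\begin{equation}\label{moments}
\oint_\delta V^j\,dz=0\qquad\text{for all }j\ge0.
\end{equation}

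Second, take a path that joins two simple roots of \(V=E\) and meets no other root. Running along it with one sign of \(w\) and back with the other gives a loop with \(T=2\int dz/w\). Suppose that a branch \(z=\phi(v)\) of \(V^{-1}\) continues along \(v=Ee^{is}\), \(0\le s\le2\pi\). Its image is such a path, and
\begin{equation}\label{circle}
T(E)=i\sqrt2\,E^{-1/2}\int_0^{2\pi}\frac{v\phi'(v)\big|_{v=Ee^{is}}}{(1-e^{is})^{1/2}}\,ds,
\end{equation}
with the principal square root in the integrand. If \(v\phi'=v^\alpha\), this equals \(K(\alpha)E^{\alpha-1/2}\), where
\begin{equation}\label{K}
K(\alpha)=i\sqrt2\int_0^{2\pi}\frac{e^{i\alpha s}\,ds}{(1-e^{is})^{1/2}}
=\frac{i(2\pi)^{3/2}e^{i\pi\alpha}}{\Gamma(1-\alpha)\,\Gamma(\alpha+\frac12)}.
\end{equation}
Indeed, for \(\alpha>0\) the binomial series gives \(K=\sqrt2\,(e^{2\pi i\alpha}-1)\int_0^1x^{\alpha-1}(1-x)^{-1/2}dx\). The beta integral and the reflection formula give Eq. (\ref{K}), and both sides are entire in \(\alpha\). The zeros of \(K\) are \(1,2,\ldots\) and \(-\frac12,-\frac32,\ldots\), and all of them are simple.

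\begin{lemma}\label{scale}
Let \(\psi_n\) be holomorphic maps into \(\widetilde D\), defined on discs that exhaust \(\mathbb C\). Suppose that, for nonzero constants \(a_n,C_n\) and real \(\alpha\),
\begin{equation}\label{scaleeq}
V(\psi_n(\eta))/a_n\to e^\eta,\qquad \psi_n'(\eta)/C_n\to e^{\alpha\eta}
\end{equation}
locally uniformly. Then \(\alpha=\frac12\) or \(K(\alpha)=0\).
\end{lemma}

\begin{proof}
Suitable branches \(h_n=\log(V\circ\psi_n/a_n)\) tend to the identity. Near any fixed compact set they therefore have inverses for large \(n\), which tend to the identity together with their derivatives. The formula \(\phi_n(a_ne^\eta)=\psi_n(h_n^{-1}(\eta))\) defines a branch of \(V^{-1}\) with \(v\phi_n'=C_n(e^{\alpha\eta}+o(1))\). Eq. (\ref{circle}) gives
\begin{equation}
T(a_ne^{i\chi})=C_na_n^{-1/2}e^{i(\alpha-1/2)\chi}\big(K(\alpha)+o(1)\big),
\end{equation}
uniformly for bounded \(\chi\). Lemma \ref{rot} now gives the claim.
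\end{proof}

\subsection{Classification of the forces}
We complete the proof of Theorem \ref{thm2} in four steps.

\vspace{2mm}\noindent
\emph{Step 1. All zeros of \(f\) are simple, and all singularities are poles of order one or three. If \(\mathcal S\) is finite, then \(f=O(z)\) at infinity.}

Let \(\varepsilon_n\to0\), and lift each map \(\psi_n\) below to \(\widetilde D\). Logarithmic terms of \(V\) do not affect the limits in Eq. (\ref{scaleeq}).

\begin{enumerate}
\item At a zero \(z_0\) of order \(d-1\ge2\), normalise \(V(z_0)=0\) and take \(\psi_n=z_0+\varepsilon_ne^{\eta/d}\). Then \(\alpha=1/d\), which Lemma \ref{scale} excludes.

\item At a pole \(z_0\) of order \(d+1\ge2\), take \(\psi_n=z_0+\varepsilon_ne^{-\eta/d}\). Then \(\alpha=-1/d\), which is allowed only for \(d=2\).

\item If \(\mathcal S\) is finite and \(f\) has a pole of order \(d-1\ge2\) at infinity, take \(\psi_n=e^{\eta/d}/\varepsilon_n\). Again \(\alpha=1/d\) is excluded.

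\item At an isolated essential singularity, put \(\xi=1/(z-z_0)\), or \(\xi=z\) if the singularity is at infinity. As \(\xi\to\infty\) with bounded argument, \(V=W(\xi)+O(\log|\xi|)\), where \(W\) is entire and transcendental. By the Wiman--Valiron theorem, in the form of \cite[Theorems 2.1 and 2.2]{BRS}, there are points \(\xi_n\to\infty\) and positive numbers \(\ell_n\to\infty\) such that
\begin{equation}
\frac{\log|W(\xi_n)|}{\log|\xi_n|}\to\infty,\qquad \frac{W(\xi_ne^{\eta/\ell_n})}{W(\xi_n)}\to e^\eta
\end{equation}
locally uniformly in \(\eta\). Defining \(\psi_n\) by \(\xi=\xi_ne^{\eta/\ell_n}\) gives Eq. (\ref{scaleeq}) with \(\alpha=0\). This is excluded because \(K(0)\neq0\).
\end{enumerate}

\noindent
\emph{Step 2. The force is odd about each triple pole.}

Place the pole at the origin, so that
\begin{equation}
V=b_2z^{-2}+b_1z^{-1}+a\log z+b_0+O(z),\qquad b_2\neq0.
\end{equation}
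As \(z\to0\) with bounded argument, \(\log V=\log b_2-2\log z+o(1)\). Hence \(V\) has an inverse branch \(\phi(v)\sim\sigma=(b_2/v)^{1/2}\) for large \(v\) on any bounded range of \(\arg v\). It satisfies
\begin{equation}
\phi=\sigma\Big[1+\frac{b_1\phi+a\phi^2\log\phi+b_0\phi^2}{b_2}+O(\phi^3)\Big]^{1/2}.
\end{equation}
Eq. (\ref{circle}) is linear in \(\phi\). A term \(v^\alpha\) contributes \(\alpha K(\alpha)E^{\alpha-1/2}\), and a term \(v^\alpha\log v\) contributes the derivative of this expression with respect to \(\alpha\). By Cauchy's estimate, a remainder \(o(|v|^\alpha)\) contributes \(o(|E|^{\alpha-1/2})\). The leading term \(\sigma\) contributes nothing, since \(K(-\frac12)=0\).

If \(b_1\neq0\), then \(\phi=\sigma+b_1/(2v)+o(|v|^{-1})\), so \(T\sim-\frac12b_1K(-1)E^{-3/2}\). This contradicts Lemma \ref{rot}, and so \(b_1=0\). We then have, for some constant \(b'\),
\begin{equation}
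\phi=\sigma-\tfrac14a\,b_2^{1/2}v^{-3/2}\log v+b'v^{-3/2}+o(|v|^{-3/2}).
\end{equation}
Since \(K(-\frac32)=0\), it follows that
\begin{equation}
T=\tfrac38a\,b_2^{1/2}K'(-\tfrac32)E^{-2}+o(|E|^{-2}).
\end{equation}
The zero of \(K\) is simple, so Lemma \ref{rot} forces \(a=0\).

Now \(V\) is meromorphic near the origin, and \(V=u^{-2}\) for a local coordinate \(u\). Write \(z=\sum_{n\ge1}c_nu^n\). Eq. (\ref{moments}) for a small circle gives \(4\pi ijc_{2j}=0\) for all \(j\ge1\). Thus \(z\) is odd in \(u\), and \(V\) is even in \(z\). By Step 1, \(f\) is meromorphic on \(\mathbb C\), so \(f(-z)=-f(z)\) everywhere.

\vspace{2mm}\noindent
\emph{Step 3. There is at most one pole.}

Suppose that \(z_1\neq z_2\) are simple poles. Let \(\gamma_j\) be a loop from a base point \(z_b\) that winds once around \(z_j\) and around no other pole. Along \(\gamma_j\), the function \(V\) increases by a constant \(h_j\neq0\). Integration by parts and the residue theorem give \(\int_{\gamma_j}V\,dz=h_j(z_b-z_j)\). The commutator \(\delta=\gamma_1\gamma_2\gamma_1^{-1}\gamma_2^{-1}\) is closed in \(\widetilde D\), and
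\begin{eqnarray}
\oint_\delta V^2dz&=&\int_{\gamma_1}\big[V^2-(V+h_2)^2\big]dz+\int_{\gamma_2}\big[(V+h_1)^2-V^2\big]dz\nonumber\\
&=&2h_1h_2(z_1-z_2)\neq0.
\end{eqnarray}
This contradicts Eq. (\ref{moments}). A simple pole and a triple pole cannot coexist either, because reflection in the triple pole would produce a second simple pole.

Finally, suppose that \(z_1\neq z_2\) are triple poles. There are then no simple poles, so \(V\) is single-valued by Step 2. Near \(z_j\), write \(V=u_j^{-2}\) for \(|u_j|\le r\), and take \(E=\varepsilon^{-2}e^{i\chi}\). Join the root \(u_j=\varepsilon e^{-i\chi/2}\) radially to \(re^{-i\chi/2}\), and then along the circle to \(u_j=r\). Join the points \(u_1=r\) and \(u_2=r\) by a fixed path in \(D\).

This gives a path between two roots that depends continuously on \(\chi\). On its radial parts \(V/E=\varepsilon^2/|u_j|^2\), and elsewhere \(V/E=O(\varepsilon^2)\). Since \(\int_\varepsilon^r[(1-\varepsilon^2/s^2)^{-1/2}-1]\,ds=O(\varepsilon)\), we get
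\begin{equation}
T=2(2E)^{-1/2}\big(z_2-z_1+O(\varepsilon)\big)
\end{equation}
uniformly for \(0\le\chi\le4\pi\). This contradicts Lemma \ref{rot}.

\vspace{2mm}\noindent
\emph{Step 4. The remaining parameters.}

Let \(z_*\) be a zero of \(f\), which is simple by Step 1. By the isochoric Morse lemma \cite{vey}, there are local holomorphic canonical coordinates \((x_1,y_1)\) at \((z_*,0)\) in which \(E\) is a function of \(x_1y_1\). Together with the conjugate coordinates, they put \(X\) in the form required by Lemma \ref{equil}, with \(\mu_1(0)^2=f'(z_*)\) and \(\mu_2(0)=\overline{\mu_1(0)}\). The ratio of these two numbers is rational and has modulus one, so \(f'(z_*)\) is real.

The lemma also shows that the period \(2\pi i/\mu_1\) of the small loops near the equilibrium is independent of \(E\). The standard anharmonic expansion \cite[Section 28]{LL}, which is an algebraic identity in the Taylor coefficients of \(V\) at \(z_*\), reads
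\begin{equation}
T=\frac{2\pi}{\sqrt{V''}}\Big[1+\frac{5V'''^2-3V''V''''}{24V''^3}\big(E-V(z_*)\big)+\cdots\Big].
\end{equation}
At every zero of \(f\) we therefore have
\begin{equation}\label{zeros}
f'\in\mathbb R,\qquad 5f''^2=3f'f'''.
\end{equation}

By Steps 1--3, only three possibilities are left after a translation.

\begin{enumerate}
\item There is no pole. Then \(f\) is constant or \(f=-\kappa z\), and Eq. (\ref{zeros}) makes \(\kappa\) real.

\item There is one triple pole. It has no residue, and \(f\) is odd, so \(f=-\kappa z+g/z^3\) with \(g\neq0\). If \(\kappa\neq0\), then \(f'=-4\kappa\) at the zeros \(z^4=g/\kappa\), so \(\kappa\) is real.

\item There is one simple pole, so \(f=a/z+b+kz\) with \(a\neq0\). If \((b,k)\neq(0,0)\), then \(f\) has a zero \(z_*\). At any zero, the second condition in Eq. (\ref{zeros}) reads \(a=-9kz_*^2\). Hence \(k\neq0\), and there are two simple zeros \(z_\pm\), with \(z_+^2z_-^2=a^2/(81k^2)\). But \(z_+z_-=a/k\), a contradiction. Thus \(f=a/z\).
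\end{enumerate}
These are the forces in Eq. (\ref{list}), and Theorem \ref{thm2} is proved. \hfill\(\square\)

\section{Physical examples}\label{sec4}
A system with no real-meromorphic third integral may still have a smooth one. We now decide this for two families containing examples from \cite{GSB}. The smooth integrals are obtained by multiplying a singular integral by a flat function, a device used for geodesic flows in \cite{BT}.

\subsection{Landau problem at arbitrary field strength}
For a charge in a uniform magnetic field and a scalar potential proportional to \(xy\) \cite{landau}, the equations of motion are
\begin{equation}
\ddot x=\omega_c\dot y-ky,\qquad \ddot y=-\omega_c\dot x-kx,\qquad k\neq0.
\end{equation}
The characteristic polynomial is \(s^4+\omega_c^2s^2-k^2\). Its roots are \(\pm i\omega_+\) and \(\pm\omega_-\), where \(2\omega_\pm^2=\sqrt{\omega_c^4+4k^2}\pm\omega_c^2\). The ratio \(i\omega_+/\omega_-\) is not real. By Lemma \ref{equil}, there are never three independent real-meromorphic integrals on \(\mathbb R^4\).

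Choose linear coordinates \(\zeta\in\mathbb C\) and \(q_\pm\in\mathbb R\) with \(\dot\zeta=i\omega_+\zeta\) and \(\dot q_\pm=\pm\omega_-q_\pm\). Then \(|\zeta|^2\), \(q_+q_-\) and
\begin{equation}
J=e^{-1/(q_+q_-)^2}\,\re\big(\zeta\,|q_+|^{-i\omega_+/\omega_-}\big)
\end{equation}
are conserved and independent on a dense open set. On bounded sets, every derivative of the second factor is bounded by a constant times a power of \(1/|q_+q_-|\). So \(J\), extended by zero, is a global \(C^\infty\) third integral.

\subsection{Polynomial curl forces}
\begin{theorem}\label{thm3}
Let \(f\) be a polynomial whose curl is not identically zero. If \(\deg f=1\), then Eq. {\rm(\ref{newton})} has a global \(C^\infty\) third integral, but no real-meromorphic one. If \(\deg f\ge2\), then every continuous first integral on \(\mathbb C^2\) is a function of \(E\).
\end{theorem}

The second assertion applies to the nonlinear integrable model of \cite{FF}. Its proof uses the straight-line picture of \cite{GS}; the exceptional curves of energies that occur in it were observed for quartic potentials in \cite{ABM}.

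\begin{proof}
In degree one, translate \(z\) so that \(f=s^2z\). Since \(s^2\notin\mathbb R\), we have \(\re s\neq0\). Put \(\zeta=w+sz\), so that \(\dot\zeta=s\zeta\) and \(2E=\zeta(w-sz)\). The function \(Z=\zeta|\zeta|^{-s/\re s}\) is conserved, has modulus one, and satisfies \(YZ=i|s|^2Z/\re s\). As in the Landau problem, \(e^{-1/|E|^2}\re Z\) extends to a smooth additional integral. Theorem \ref{thm2} excludes a real-meromorphic one.

Now let \(d=\deg V\ge3\). For a regular value \(E\), the form \(dz/w\) is holomorphic on the compactified connected curve \(w^2=2(E-V)\), and it can vanish only at the points at infinity. We mark these points. The motion is the horizontal flow of the resulting translation surface. We use the following standard result \cite{MT}: if no horizontal segment joins two marked points, possibly equal, then every infinite horizontal trajectory is dense.

Such a segment would give a nonzero real value of \(\int dz/w\) over a class in the homology relative to the marked points. Locally in \(E\), these integrals form a countable family of holomorphic functions, and they continue along all paths of regular values. The rescaling \(z=E^{1/d}\hat z\), \(w=E^{1/2}\hat w\) has a nonsingular limiting curve, so each of them is \(O(|E|^{1/d-1/2})\) as \(E\to\infty\) along a ray. Each is therefore either identically zero or nonconstant. A nonconstant holomorphic function is real only on a set of measure zero. Hence almost every level surface contains a dense trajectory, and a continuous integral is constant on each such surface.

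Finally, \(E\) is a submersion away from finitely many equilibria. Any two non-equilibrium points with the same energy can thus be approximated by two points on one of these surfaces. By continuity the integral takes the same value at both, and the same then holds at the equilibria.
\end{proof}

\section{Closing remarks}\label{dsec}
On a locally trivial family of level surfaces, the periods of the last-multiplier integral decide whether an additional global analytic integral exists. Their obstruction holds without local triviality and, together with the conditions at equilibria, reduces all holomorphic forces with isolated singularities to three families. We have not obtained a general sufficient condition for extending an integral across singular levels. Condition (P) alone is not enough there: the linear curl force satisfies it away from the equilibrium, yet has no real-meromorphic third integral on the whole phase space.

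\end{document}
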